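\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\KL}[2]{\mathrm{KL}(#1\,\|\,#2)}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assm}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

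\title[An almost dimension-free rate for the Sinkhorn flow]{An almost dimension-free rate for the Sinkhorn flow between log-concave marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a factor $d^{o(1)}$, the relaxation rate of the Sinkhorn flow between two log-concave densities on $\R^d$, one of which has a bounded log-Hessian. The rate is that of the Gaussian pair with the same covariance matrices. Neither marginal has to be strongly log-concave or to satisfy a logarithmic Sobolev inequality. This extends the Kannan--Lov\'asz--Simonovits inequality, with a subpolynomial loss, from Euclidean space to the Hessian manifolds of optimal transport. The main step is a substitute for Caffarelli's contraction theorem that needs no strong convexity on either side: every moment of the eigenvalue distribution of the Hessian of the Brenier potential is bounded independently of the dimension. We deduce exponential convergence of the nonlinear flow from arbitrary initial data, and a bound on the contraction factor of the Sinkhorn algorithm for small regularization. The proof follows a matrix-valued density along the Sinkhorn diffusion.
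\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study how fast the Sinkhorn algorithm converges when the regularization is small and the dimension is large. Let $\mu=e^{-f}$ and $\nu=e^{-g}$ be probability densities on $\R^d$. The algorithm solves
\begin{equation}\label{eq:eot}
\min_{\pi\in\Pi(\mu,\nu)}\ \frac12\int|x-y|^2\,d\pi+\vep\,\KL{\pi}{\mu\otimes\nu}
\end{equation}
by fitting the two marginals in turn. Berman \cite{Ber20} showed, under regularity assumptions, that after $t/\vep$ iterations its potentials approach, as $\vep\to0$, the solution of the parabolic Monge--Amp\`ere equation (PMA)
\begin{equation}\label{eq:pma}
\partial_tu_t=f-g(\nabla u_t)+\log\det\nabla^2u_t .
\end{equation}
Deb, Kim, Pal and Schiebinger \cite{DKPS} identified the limit $\rho_t=(\nabla u_t^*)_\#\nu$ of the marginals. They named it the \emph{Sinkhorn flow}, and interpreted it as a gradient flow of relative entropy for a Hessian metric; see also \cite{Leg21}.

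The equilibrium of \eqref{eq:pma} is the Brenier potential $u$, the convex function with $(\nabla u)_\#\mu=\nu$. Write $H=\nabla^2u$. The linearization of \eqref{eq:pma} at $u$ is $\partial_t\phi=L\phi$, where
\begin{equation}\label{eq:L}
L\phi=\Tr(H^{-1}\nabla^2\phi)-\ip{\nabla g(\nabla u),\nabla\phi}.
\end{equation}
This operator generates the Sinkhorn diffusion of \cite{DKPS} at stationarity, which is a mirror Langevin diffusion. Its spectral gap
\begin{equation}\label{eq:gap}
\lambda(\mu,\nu)=\inf_{\phi}\frac{\cE(\phi)}{\Var_\mu(\phi)},\qquad
\cE(\phi)=\int\ip{H^{-1}\nabla\phi,\nabla\phi}\,d\mu,
\end{equation}
is the \emph{relaxation rate} of the flow. Let $\Sigma_\mu$ and $\Sigma_\nu$ be the covariance matrices. If both marginals are Gaussian, then
\begin{equation}\label{eq:ell}
\lambda(\mu,\nu)=1/\ell,\qquad\text{where}\quad \ell:=\|\Sigma_\mu^{1/2}\Sigma_\nu^{1/2}\| .
\end{equation}
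Our question is whether $1/\ell$ remains the correct order for log-concave marginals.

When $\mu=\nu$ we have $H=I$, and the question becomes the Kannan--Lov\'asz--Simonovits (KLS) conjecture, which was proved recently \cite{BKL26,BK26}. That theorem does not settle the general case. In terms of the mirror coordinate $y=\nabla u(x)$ one has $\cE(\phi)=\int\ip{\nabla_x\phi,\nabla_y\phi}\,d\mu$. The KLS inequalities for the two marginals bound the lengths of these two gradients from below, but say nothing about the angle between them.

The known rates either grow worse polynomially with the dimension or need more than convexity. In \cite[Theorem 2.12]{DKPS}, exponential convergence is derived from a logarithmic Sobolev inequality for $\mu$ and a bound on $\nabla^2u_t$ that is uniform in space and time. Both hypotheses fail for some of the simplest log-concave marginals. For a compactly supported log-concave marginal, Chizat, Delalande and Va\v{s}kevi\v{c}ius \cite{CDV24}, building on \cite{DM23}, obtain the contraction factor $1-\Theta(\vep/c_\infty)$. Here $c_\infty$ is the oscillation of $\ip{x,y}$ on the supports, which is at least $d$ already when $\mu=\nu$ is isotropic. The dimension-free rates of order $\vep$ for the quadratic cost in \cite{CCGT24} assume strong log-concavity. Capdeville, Kim and Pal \cite{CKP26} give Lyapunov criteria for $\lambda>0$, with constants whose dependence on $d$ is not explicit.

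The obstacle is the lack of an upper bound on $H$. Caffarelli's theorem \cite{Caf00} gives $H\preceq\sqrt{\beta/\alpha}\,I$ when $\nabla^2f\preceq\beta I$ and $\nabla^2g\succeq\alpha I$, and has no content at $\alpha=0$. For targets with degenerate convexity, see \cite{CF21}. For compactly supported targets, Gw\'o\'zd\'z \cite{Gwo26} recently bounded $H$ by the diameter, which is at least $\sqrt d$ in isotropic position. Kolesnikov \cite{Kol14} posed the problem of estimating $\int\|H\|^p\,d\mu$ and computed the curvature of the metric $H$. Klartag and Kolesnikov \cite{KK15} used this curvature to show that the logarithm of each eigenvalue of $H$ has bounded variance. Their result controls the fluctuations of the eigenvalues but not their size. We use the same curvature term to control the size.

\subsection{Notation}
For a matrix, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{\mathrm{HS}}$ is the Hilbert--Schmidt norm. The eigenvalues of $H(x)$ are $\sigma_1(x),\dots,\sigma_d(x)$. We write $C_P(\mu)$ for the least constant such that $\Var_\mu(\phi)\le C_P(\mu)\int|\nabla\phi|^2d\mu$ for all $\phi$. Differential operators and semigroups act on matrix-valued functions entry by entry. A chart of the remaining symbols is given at the end of the paper.

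\subsection{Informal description of main results}
Throughout, $f$ and $g$ are convex. We call $\mu$ \emph{$\kappa$-smooth} if $\nabla^2f\preceq\kappa\,\Sigma_\mu^{-1}$.

\begin{thm}[Curvature bound (Informal)]\label{thm:inf1}
Let $\mu$ and $\nu$ be isotropic and log-concave, with $\mu$ being $\kappa$-smooth. Then, for every $p\ge1$,
\[
\frac1d\int\Tr(H^p)\,d\mu\le C(p,\kappa),
\]
with a constant that does not depend on $d$. In particular $\int\|H\|\,d\mu\le d^{o(1)}$ for fixed $\kappa$.
\end{thm}

The precise statement is Theorem \ref{thm:hess}. It leads to an answer to the question above.

\begin{thm}[Relaxation rate (Informal)]\label{thm:inf2}
Let $\mu$ and $\nu$ be log-concave, and let one of them be $\kappa$-smooth. Then, for fixed $\kappa$,
\[
\frac{d^{-o(1)}}{\ell}\ \le\ \lambda(\mu,\nu)\ \le\ \frac{\sqrt\kappa}{\ell}.
\]
\end{thm}

See Theorem \ref{thm:gap}. Although $\lambda$ is defined by linearization, it also governs the nonlinear dynamics.

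\begin{thm}[Convergence of the flow (Informal)]\label{thm:inf3}
Let $f$ and $g$ be convex with bounded Hessians. Along every classical solution of \eqref{eq:pma}, the duality gap decays like $e^{-\lambda t/10}$, after a waiting time of ten times its initial value.
\end{thm}

This is Theorem \ref{thm:flow}. It uses neither a logarithmic Sobolev inequality nor a curvature bound that is uniform in time. Proposition \ref{prop:alg} transfers the rate to the algorithm: its local contraction factor is at most $1-(\lambda-o(1))\vep$ as $\vep\to0$.

\begin{ex}[Smooth marginals]
If $\mu_0$ is any isotropic log-concave measure, then $\mu_0*N(0,aI)$ is $(1+1/a)$-smooth. A product of logistic laws is $\pi^2/6$-smooth. Such measures may have exponential tails, in which case they satisfy no logarithmic Sobolev inequality.
\end{ex}

\begin{ex}[No pointwise bound]
If $\mu$ is the standard Gaussian and $\nu$ is a product of Laplace laws, then $H$ is diagonal with entries of order $1+|x_i|$. So $H$ is unbounded, and $\int\|H\|d\mu$ has order $\sqrt{\log d}$. If $\mu$ is uniform on an interval and $\nu$ is Gaussian, then $\int u''d\mu=\infty$. So Theorem \ref{thm:inf1} needs some smoothness of $\mu$.
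\end{ex}

Here is the idea behind Theorem \ref{thm:inf1}. Suppose that an excessive number of eigenvalues of $H$ exceed a large level $s$. We smooth the projection onto the corresponding eigenspace and let it evolve under the Sinkhorn diffusion. It gains entropy slowly, and so it stays far from constant for a time of order $s\log s$. During this time the Poincar\'e inequality of $\mu$ forces it to vary along directions in which $H$ is large. But any variation of $H$ along a direction creates Ricci curvature in that direction, and a direction can absorb only a bounded total amount of curvature. This allows a time of order $s$ only. Hence $\log s$ is bounded.

\begin{remark}[What is not proved]
Our exponent $o(1)$ is $O(\log\log\log d/\log\log d)$, and the constants are very large. We expect that $\lambda\ge c(\kappa)/\ell$, but we do not prove it. Nor do we know whether smoothness is needed for the lower bound on $\lambda$. The KLS theorem is an input here; we do not reprove it. Our statement on the algorithm concerns the limit $\vep\to0$ and is not uniform in $\vep$.
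\end{remark}

\begin{remark}
Section 5 of the arXiv version of \cite{Kol14} states a concentration inequality for the metric $H$ in terms of the concentration functions of the two marginals. It would lead to a stronger lower bound on $\lambda$. Its derivation bounds the squared intrinsic distance from $x$ to a set $A$ by $\operatorname{dist}(x,A)\operatorname{dist}(\nabla u(x),\nabla u(A))$. These two distances may be attained at different points of $A$, and we could not justify this step. We do not use it.
\end{remark}

\subsection{Organization}
Section \ref{sec:geom} states the curvature bound and collects facts about the Hessian geometry. Section \ref{sec:diff} proves the curvature bound. Section \ref{sec:rates} derives the rates for the diffusion, the flow and the algorithm. The technical lemmas are proved in Section \ref{sec:tech}.

\section{The Hessian geometry of the Sinkhorn flow}\label{sec:geom}

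\begin{assm}\label{asn}
The functions $f,g:\R^d\to\R$ are convex, $\mu=e^{-f}$ and $\nu=e^{-g}$ are probability densities, and $\nabla^2f\preceq\beta I$ in the sense of distributions.
\end{assm}

Both densities are then positive and locally Lipschitz. By Caffarelli's regularity theory \cite{CEF19,Fig17}, $u\in C^{2}$, $H\succ0$, and $\nabla u$ is a diffeomorphism of $\R^d$ with
\begin{equation}\label{eq:ma}
\log\det H=g(\nabla u)-f .
\end{equation}
We put $K:=\beta\,C_P(\mu)$. The Cram\'er--Rao inequality gives $\Sigma_\mu\succeq\beta^{-1}I$, so $K\ge1$. For real $q\ge2$ define
\begin{equation}\label{eq:consts}
s_q(K):=\exp\big\{(400Kq^2)^{q+1}\big\},\qquad
\Xi(d,K):=\inf_{q\ge2}\,2\,s_q(K)\,d^{1/q}.
\end{equation}

\begin{thm}\label{thm:hess}
Suppose that Assumption \ref{asn} holds. For all $q\ge2$ and $z>0$,
\begin{equation}\label{eq:tail}
\frac1d\int\#\Big\{i:\ \sigma_i(x)>z\sqrt{\beta\|\Sigma_\nu\|}\Big\}\,d\mu(x)\le\Big(\frac{s_q(K)}{z}\Big)^{q}.
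\end{equation}
Consequently,
\begin{equation}\label{eq:op}
\int\|H\|\,d\mu\le\Xi(d,K)\sqrt{\beta\|\Sigma_\nu\|}.
\end{equation}
\end{thm}

\begin{remark}
For fixed $K$, taking $q$ large and fixed shows that $\Xi(d,K)=d^{o(1)}$. The choice
\[
q+1=\frac{\log\log d}{2\log(400K(\log\log d)^2)}
\]
gives $s_q(K)\le e^{\sqrt{\log d}}$ for large $d$, and hence the exponent quoted in the introduction. The KLS theorem \cite{BKL26,BK26} states that every log-concave $\mu$ satisfies
\begin{equation}\label{eq:kls}
C_P(\mu)\le C_0\|\Sigma_\mu\|
\end{equation}
with a universal constant $C_0$. Theorem \ref{thm:inf1} follows from \eqref{eq:kls} and \eqref{eq:tail} with $q=p+1$. Theorem \ref{thm:hess} itself does not rely on \eqref{eq:kls}.
\end{remark}

We call $(\mu,\nu)$ a \emph{regular pair} if $f,g\in C^\infty$ and both Hessians lie between $\eta I$ and $\eta^{-1}I$ for some $\eta>0$. For a regular pair $u$ is smooth. Caffarelli's theorem, applied in both directions, shows that $H$ and $H^{-1}$ are bounded. No estimate below depends on $\eta$, so the next lemma lets us work with regular pairs.

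\begin{lmm}\label{lem:approx}
Under Assumption \ref{asn} there are regular pairs $(\mu_m,\nu_m)$ such that
\begin{enumerate}[(i)]
\item $f_m\to f$, $g_m\to g$ and $H_m\to H$ locally uniformly;
\item $\nabla^2f_m\preceq\beta_mI$ with $\beta_m\to\beta$, and $\Sigma_{\nu_m}\to\Sigma_\nu$;
\item $\limsup_m C_P(\mu_m)\le C_P(\mu)$.
\end{enumerate}
\end{lmm}

For a regular pair, let $M$ be $\R^d$ with the Riemannian metric $|\xi|_H^2=\ip{H\xi,\xi}$ and the measure $\mu$. It is complete, and $L=e^{f}\operatorname{div}(e^{-f}H^{-1}\nabla\,\cdot\,)$ is its weighted Laplacian. Define a positive semidefinite matrix $Q(x)$ by
\[
\ip{Q\xi,\xi}=\big\|H^{-1/2}(\partial_\xi H)H^{-1/2}\big\|_{\mathrm{HS}}^2 .
\]
In an orthonormal eigenbasis of $H(x)$, with $u_{ijk}$ denoting third derivatives,
\begin{equation}\label{eq:Q}
Q_{ii}=\sum_{j,k}\frac{u_{ijk}^2}{\sigma_j\sigma_k}.
\end{equation}
Kolesnikov \cite[Corollary 4.2]{Kol14} computed the Bakry--\'Emery tensor of $M$:
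\begin{equation}\label{eq:ric}
\Ric=\tfrac14Q+\tfrac12\nabla^2f+\tfrac12H\,\nabla^2g(\nabla u)\,H\ \succeq\ \tfrac14Q .
\end{equation}
The following estimates are of the type used in \cite{Kol14}.

\begin{lmm}\label{lem:apriori}
Let $(\mu,\nu)$ be a regular pair with $\nabla^2f\preceq\beta I$.
\begin{enumerate}[(i)]
\item $\int H\,d\mu\preceq\sqrt{\beta\|\Sigma_\nu\|}\,I$.
\item For every smooth nondecreasing $\psi:(0,\infty)\to[0,\infty)$,
\[
\int\Tr\big(\psi(H)Q\big)\,d\mu\le\beta\int\Tr\psi(H)\,d\mu .
\]
In particular, the entries of $H$ belong to $W^{1,2}(\mu)$.
\end{enumerate}
\end{lmm}

Finally, let $\cD$ be the space of $\phi\in L^2(\mu)\cap W^{1,2}_{\mathrm{loc}}$ with $\cE(\phi)<\infty$. The infimum in \eqref{eq:gap} is taken over nonconstant $\phi\in\cD$.

\begin{lmm}\label{lem:dense}
Under Assumption \ref{asn}, $C_c^\infty(\R^d)$ is dense in $\cD$ for the norm $(\|\phi\|_{L^2(\mu)}^2+\cE(\phi))^{1/2}$. Nonnegative functions can be approximated by nonnegative ones.
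\end{lmm}

We write $P_t=e^{tL}$ for the Markov semigroup of the Dirichlet form $(\cE,\cD)$. It preserves $\mu$.

\section{The Sinkhorn diffusion and the curvature bound}\label{sec:diff}

\subsection{Matrix-valued densities}
In this subsection $(\mu,\nu)$ is a regular pair. Then $P_t$ is the semigroup of the stationary Sinkhorn diffusion
\[
dX_t=-\nabla g(\nabla u(X_t))\,dt+\sqrt{2H(X_t)^{-1}}\,dB_t .
\]

Let $G\succ0$ be a matrix with eigenvalues $\gamma_i$, and let $A$ be a symmetric matrix. Working in an eigenbasis of $G$, put
\[
\fq(G,A):=\int_0^\infty\Tr\big[A(G+z)^{-1}A(G+z)^{-1}\big]\,dz
=\sum_{i,j}\frac{\log\gamma_i-\log\gamma_j}{\gamma_i-\gamma_j}\,A_{ij}^2 .
\]
Difference quotients with equal arguments are read as derivatives. The function $\fq$ is jointly convex in $(G,A)$ by a theorem of Lieb \cite{Lie73}. The logarithmic mean of $a$ and $b$ is at most $(\sqrt a+\sqrt b)^2/4$. Hence, for a matrix-valued function $G$,
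\begin{equation}\label{eq:sqrt}
\fq(G,\partial_\xi G)\ge4\,\|\partial_\xi\sqrt G\|_{\mathrm{HS}}^2 .
\end{equation}
Let $e_1(x),\dots,e_d(x)$ be a Euclidean orthonormal eigenbasis of $H(x)$. The Fisher information of $G$ on $M$ is
\[
\cI(G):=\int\sum_k\frac1{\sigma_k}\,\fq(G,\partial_{e_k}G)\,d\mu .
\]
It equals $\sum_{i,j}\cE(G_{ij},(\log G)_{ij})$, where $\cE(\cdot,\cdot)$ is the bilinear form associated with $\cE$.

Part (i) of the next lemma is the matrix version of the Bakry--\'Emery argument; see \cite{CM17,LJL20}. Part (ii) is our main tool. It holds direction by direction, and so it can be summed over a subspace of small dimension.

\begin{lmm}\label{lem:budget}
Let $G$ be a smooth function with values in symmetric matrices. Suppose that its entries lie in $W^{1,2}(\mu)$ and that $cI\preceq G\preceq I$ for some $c>0$. Put $G_t=P_tG$.
\begin{enumerate}[(i)]
\item $\cI(G_t)\le\cI(G)$ for all $t\ge0$.
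\item If $\fq(G,\partial_\xi G)\le b\,\ip{Q\xi,\xi}$ at every point and for every $\xi$, then for almost every $x$ and every $\xi\in\R^d$,
\[
\int_0^\infty\fq\big(G_t(x),\partial_\xi G_t(x)\big)\,dt\le2b\,\ip{H(x)\xi,\xi}.
\]
\end{enumerate}
\end{lmm}

\begin{proof}
Start the diffusion at $x$. Let $\cJ_t:T_xM\to T_{X_t}M$ be the damped parallel transport, which solves the covariant equation $\frac{D}{dt}\cJ_t=-\Ric^{\sharp}\cJ_t$ with $\cJ_0=\mathrm{Id}$. Then
\begin{equation}\label{eq:damp}
\frac{d}{dt}|\cJ_t\xi|_H^2=-2\Ric(\cJ_t\xi,\cJ_t\xi)\le-\tfrac12\ip{Q\,\cJ_t\xi,\cJ_t\xi}
\end{equation}
by \eqref{eq:ric}. In particular $\cJ_t$ is a contraction.

On a complete weighted manifold with $\Ric\succeq0$, the derivative formula
\[
\partial_\xi P_t\phi(x)=\E_x\big[(\partial_{\cJ_t\xi}\phi)(X_t)\big]
\]
holds for $\phi\in C_c^\infty$; see \cite{EL94} and \cite[Chapter 2]{Wan14}. As one-forms, both sides depend continuously in $L^2(\mu)$ on $\phi\in W^{1,2}(\mu)$. So the formula applies to the entries of $G$, for almost every $x$. Since also $G_t(x)=\E_xG(X_t)$, Jensen's inequality for $\fq$ gives
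\begin{equation}\label{eq:jensen}
\fq\big(G_t(x),\partial_\xi G_t(x)\big)\le\E_x\,\fq\big(G(X_t),(\partial_{\cJ_t\xi}G)(X_t)\big).
\end{equation}

For (i), sum \eqref{eq:jensen} over the basis $\xi=\sigma_k^{-1/2}e_k$, which is orthonormal for $H(x)$. Composing a nonnegative quadratic form with a contraction does not increase its trace. Now integrate against the invariant measure $\mu$.

For (ii), the right side of \eqref{eq:jensen} is at most $b\,\E_x\ip{Q\cJ_t\xi,\cJ_t\xi}$. By \eqref{eq:damp}, along every path we have $\int_0^\infty\ip{Q\cJ_t\xi,\cJ_t\xi}\,dt\le2|\xi|_H^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hess}}
By Lemma \ref{lem:approx} and Fatou's lemma, it suffices to prove \eqref{eq:tail} for a regular pair. After dilating $x$ and $y$ we may assume that $\beta=1$ and $\|\Sigma_\nu\|=1$. Then $C_P(\mu)=K$, and $\int H\,d\mu\preceq I$ by Lemma \ref{lem:apriori}(i).

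\medskip
\emph{Step (a): the choice of a level.}
Let
\[
N(z):=\int\#\{i:\sigma_i\ge z\}\,d\mu .
\]
This function is upper semicontinuous, is bounded by $d$, and vanishes for large $z$. So $z^qN(z)$ attains its maximum over $z>0$ at some point $s$. Put $n:=N(s)>0$. Then
\begin{equation}\label{eq:max}
N(z)\le(s/z)^q\,n\le(s/z)^q\,d\qquad\text{for all }z>0 .
\end{equation}
It is therefore enough to prove that $s\le s_q(K)$, and we may assume that $\log s\ge80$. For $a>q$, \eqref{eq:max} gives
\begin{equation}\label{eq:count}
\int\sum_i\min\{1,(\sigma_i/s)^a\}\,d\mu=\int_0^s\frac{az^{a-1}}{s^a}N(z)\,dz\le\frac{a}{a-q}\,n .
\end{equation}
Define
\[
h_a(z):=\frac{z^a}{s^a+z^a},\qquad r:=2q+1,\qquad G:=h_r(H),\qquad G_t:=P_tG .
\]
The function $G$ satisfies the standing hypotheses of Lemma \ref{lem:budget}. We have $h_r\ge\frac12$ on $[s,\infty)$ and $h_r(z)\le z/s$ everywhere. Since $P_t$ preserves $\mu$, it follows that for all $t\ge0$,
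\begin{equation}\label{eq:mass}
\int\Tr G_t\,d\mu\ge\frac n2,\qquad \int G_t\,d\mu\preceq\frac1s\,I .
\end{equation}

\medskip
\emph{Step (b): the derivatives of $G$.}
In an eigenbasis of $H$, the formula for the derivative of a matrix function gives
\[
\fq(G,\partial_\xi G)=\sum_{i,j}c_{ij}(\partial_\xi H)_{ij}^2,\qquad
c_{ij}=\frac{\big(h_r(\sigma_i)-h_r(\sigma_j)\big)\big(\log h_r(\sigma_i)-\log h_r(\sigma_j)\big)}{(\sigma_i-\sigma_j)^2}.
\]
Suppose that $\sigma_i\ge\sigma_j$ and put $\delta=\log(\sigma_i/\sigma_j)$. Since $0\le zh_r'(z)\le rh_r(z)$, the two factors in the numerator are at most $r\,h_r(\sigma_i)\,\delta$ and $r\delta$. The denominator equals $4\sigma_i\sigma_j\sinh^2(\delta/2)\ge\sigma_i\sigma_j\delta^2$. Hence, for all $i,j$,
\begin{equation}\label{eq:cij}
c_{ij}\le r^2\,\frac{\max\{h_r(\sigma_i),h_r(\sigma_j)\}}{\sigma_i\sigma_j}.
\end{equation}
As $h_r\le1$, this shows that
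\begin{equation}\label{eq:dom}
\fq(G,\partial_\xi G)\le r^2\ip{Q\xi,\xi}.
\end{equation}

Next we use \eqref{eq:cij}, the symmetry of $u_{ijk}$ and \eqref{eq:Q}:
\[
\sum_k\frac{\fq(G,\partial_{e_k}G)}{\sigma_k}
\le2r^2\sum_{i,j,k}\frac{h_r(\sigma_i)}{\sigma_i}\,\frac{u_{ijk}^2}{\sigma_j\sigma_k}
=2r^2\sum_i\frac{h_r(\sigma_i)}{\sigma_i}\,Q_{ii}.
\]
Considering $z\le s$ and $z\ge s$ separately, one finds $h_r(z)/z\le2h_{r-1}(z)/s$. Apply Lemma \ref{lem:apriori}(ii) with $\psi=h_{r-1}$, and then \eqref{eq:count} with $a=2q$. Together with Lemma \ref{lem:budget}(i), this yields
\begin{equation}\label{eq:fisher}
\cI(G_t)\le\cI(G)\le\frac{4r^2}{s}\int\Tr h_{r-1}(H)\,d\mu\le\frac{8r^2n}{s}.
\end{equation}

\medskip
\emph{Step (c): $G_t$ stays far from constant.}
Consider the entropy
\[
\cS(t):=-\int\Tr(G_t\log G_t)\,d\mu,\qquad\text{for which}\quad \cS'(t)=\cI(G_t).
\]
On $(0,1]$ we have $-z\log z\le\frac4e z^{3/4}$. So \eqref{eq:count} with $a=3r/4>3q/2$ gives $\cS(0)\le5n\le\frac1{16}n\log s$. Put
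\[
T:=\frac{s\log s}{128\,r^2}.
\]
By \eqref{eq:fisher}, $\cS(t)\le\frac18n\log s$ for all $t\le T$.

Fix $t\le T$, and let $\gamma_i(x)\in(0,1]$ be the eigenvalues of $G_t(x)$. If $\gamma_i\le s^{-1/2}$, then $\gamma_i\le\frac{2}{\log s}(-\gamma_i\log\gamma_i)$. These eigenvalues therefore contribute at most $n/4$ to $\int\Tr G_t\,d\mu$. By \eqref{eq:mass},
\[
\int\sum_{i:\,\gamma_i>s^{-1/2}}\gamma_i\,d\mu\ge\frac n4 .
\]
Let $\bar S:=\int\sqrt{G_t}\,d\mu$. For a unit vector $e$, the Cauchy--Schwarz inequality and \eqref{eq:mass} give
\[
\ip{\bar Se,e}\le\Big(\int\ip{G_te,e}\,d\mu\Big)^{1/2}\le s^{-1/2}\le\tfrac12s^{-1/4}.
\]
Keep only the diagonal entries of $\sqrt{G_t}-\bar S$ in an eigenbasis of $G_t(x)$. We obtain
\[
\int\|\sqrt{G_t}-\bar S\|_{\mathrm{HS}}^2\,d\mu\ge\frac14\int\sum_{i:\,\gamma_i>s^{-1/2}}\gamma_i\,d\mu\ge\frac n{16}.
\]
Now apply the Euclidean Poincar\'e inequality of $\mu$ to each entry of $\sqrt{G_t}$, and use \eqref{eq:sqrt}:
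\begin{equation}\label{eq:lower}
\int\sum_k\fq(G_t,\partial_{e_k}G_t)\,d\mu\ge\frac{n}{4K}\qquad\text{for all }t\le T.
\end{equation}

\medskip
\emph{Step (d): conclusion.}
Let $D:=64Kr^2$ and $\theta:=s/D$. Integrate \eqref{eq:lower} over $t\in[0,T]$, and split the sum according to the size of $\sigma_k(x)$.

By \eqref{eq:fisher}, the directions with $\sigma_k\le\theta$ contribute at most
\[
\theta\int_0^T\cI(G_t)\,dt\le\frac{Tn}{8K}.
\]
For the other directions we use \eqref{eq:dom} and Lemma \ref{lem:budget}(ii) with $\xi=e_k(x)$. By \eqref{eq:max}, they contribute at most
\[
2r^2\int\sum_{k:\,\sigma_k>\theta}\sigma_k\,d\mu\le2r^2\Big(\theta N(\theta)+\int_\theta^\infty N(z)\,dz\Big)\le4r^2sD^{q-1}n .
\]
Hence $Tn/(8K)\le4r^2sD^{q-1}n$, that is, $T\le sD^q/2$. By the definition of $T$,
\[
\log s\le64r^2D^q\le D^{q+1}\le(400Kq^2)^{q+1},
\]
where we used $K\ge1$ and $r\le5q/2$. This proves \eqref{eq:tail}.

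Finally, \eqref{eq:tail} gives $\mu\big(\|H\|>z\sqrt{\beta\|\Sigma_\nu\|}\big)\le\min\{1,d\,(s_q(K)/z)^q\}$. Integrating in $z$ yields \eqref{eq:op}.\qed

\section{Rates of convergence}\label{sec:rates}

\subsection{The relaxation rate}

\begin{thm}\label{thm:gap}
Let $f,g:\R^d\to\R$ be convex, and suppose that one of the probability densities $\mu=e^{-f}$, $\nu=e^{-g}$ is $\kappa$-smooth. Let $\ell$ be as in \eqref{eq:ell}. There are universal constants $c,C_0>0$ such that
\[
\frac{c}{\sqrt\kappa\;\Xi(d,C_0\kappa)\;\ell}\ \le\ \lambda(\mu,\nu)\ \le\ \frac{\sqrt\kappa}{\ell}.
\]
\end{thm}

\begin{proof}
Since $\cE(\phi)=\int\ip{\nabla_x\phi,\nabla_y\phi}\,d\mu$, the gap is unchanged if we exchange the marginals. It is also unchanged under $(x,y)\mapsto(Ax,A^{-\top}y)$ for invertible $A$. The same is true of $\ell$. We may thus assume that $\Sigma_\mu=I$ and $\nabla^2f\preceq\kappa I$. Then $\|\Sigma_\nu\|=\ell^2$, and $C_P(\mu)\le C_0$ by \eqref{eq:kls}.

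We use a theorem of E.~Milman \cite[Theorem 1.5]{Mil09}. On a complete weighted manifold with a probability measure and $\Ric\succeq0$, suppose that every $1$-Lipschitz function has mean absolute deviation at most $R$. Then the spectral gap is at least $c/R^2$, with $c$ universal.

Consider first a regular pair, to which this theorem applies by \eqref{eq:ric}. If $\phi$ is $1$-Lipschitz on $M$, then $|\nabla\phi|^2\le\|H\|$, and so $\Var_\mu(\phi)\le C_P(\mu)\int\|H\|\,d\mu$. Therefore
\[
c\,\Var_\mu(\phi)\le C_P(\mu)\Big(\int\|H\|\,d\mu\Big)\,\cE(\phi)\qquad\text{for all }\phi\in C_c^\infty .
\]
Apply this inequality and \eqref{eq:op} to the pairs in Lemma \ref{lem:approx}. Let $m\to\infty$ with $\phi$ and $q$ fixed, and then optimize in $q$. Lemma \ref{lem:dense} extends the result to $\cD$. This proves the lower bound.

For the upper bound, let $e$ be a unit eigenvector for the largest eigenvalue of $\Sigma_\nu$, and take $\phi=\partial_eu$. Then $\Var_\mu(\phi)=\ell^2$. By Lemma \ref{lem:apriori}(i) and Fatou's lemma, $\cE(\phi)=\int\ip{He,e}\,d\mu\le\sqrt\kappa\,\ell$.
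\end{proof}

\subsection{Exponential convergence of the Sinkhorn flow}
As in \cite{DKPS}, we take a classical solution of the PMA as given.

\begin{assm}\label{asn:flow}
The functions $f,g\in C^\infty(\R^d)$ are convex and have bounded Hessians. The function $(t,x)\mapsto u_t(x)$ is a $C^{1,2}$ solution of \eqref{eq:pma} on $[0,\infty)\times\R^d$. For each finite $T$ there are $A_T,B_T>0$ such that $A_TI\preceq\nabla^2u_t\preceq B_TI$ for $t\le T$.
\end{assm}

The constants $A_T$ and $B_T$ may degenerate as $T\to\infty$, and they do not enter the estimate. Put $\delta_t:=u_t-u$ and $\delta_t^*:=u_t^*-u^*$. Define the duality gap and the size of the error in the potentials by
\[
\Delta(t):=\int\delta_t\,d\mu+\int\delta_t^*\,d\nu\ge0,\qquad
\cV(t):=\sqrt{\Var_\mu(\delta_t)}+\sqrt{\Var_\nu(\delta_t^*)} .
\]

\begin{thm}\label{thm:flow}
Suppose that Assumption \ref{asn:flow} holds, and let $\lambda=\lambda(\mu,\nu)$. For all $t\ge0$,
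\[
\int_t^\infty\KL{\rho_s}{\mu}\,ds\le\Delta(t)\le2\big(\Delta(0)+\cV(0)\big)\exp\Big\{-\frac{\lambda}{10}\big(t-10\Delta(0)\big)\Big\}.
\]
\end{thm}

Together with Theorem \ref{thm:gap}, this gives the rate $d^{-o(1)}/\ell$ for fixed $\kappa$. The waiting time $10\Delta(0)$ is short for a warm start. For a cold start it can be of order $d$.

\begin{proof}
We identify functions of $x$ and of $y$ through $y=\nabla u(x)$. By \eqref{eq:pma} and the change of variables formula,
\[
\partial_tu_t=\log(\rho_t/\mu),\qquad \partial_tu_t^*=-(\partial_tu_t)\circ\nabla u_t^*.
\]
Both functions grow at most quadratically, locally uniformly in $t$. Hence
\begin{equation}\label{eq:diss}
\Delta'(t)=-\KL{\mu}{\rho_t}-\KL{\rho_t}{\mu}.
\end{equation}
This proves the first inequality.

\medskip
\emph{Step (a): comparison with the linear flow.}
Subtract \eqref{eq:ma} from \eqref{eq:pma}. Since $\log\det$ and $-g$ are concave, we get $\partial_t\delta_t\le L\delta_t$. The conjugate $u_t^*$ solves the PMA with $f$ and $g$ exchanged \cite[Lemma 2.8]{DKPS}, and in the coordinate $y$ the operator $L$ is the linearization of that equation. Since $f$ is convex, we also get $\partial_t\delta_t^*\le L\delta_t^*$.

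Theorem \ref{thm:hess}, applied in both directions, shows that $\|H\|$ and $\|H^{-1}\|$ lie in $L^2(\mu)$. The marginals have moments of all orders and satisfy Poincar\'e inequalities. It follows that $\delta_t,\delta_t^*\in\cD$. By Lemma \ref{lem:dense},
\[
\int\phi\,\partial_t\delta_t\,d\mu\le-\cE(\delta_t,\phi)\qquad\text{for all nonnegative }\phi\in\cD.
\]
Thus $s\mapsto\int\delta_s\,P_{t-s}\phi\,d\mu$ is nonincreasing. The same argument applies to $\delta^*$, and so
\begin{equation}\label{eq:sub}
\delta_t\le P_t\delta_0=m+\omega,\qquad \delta_t^*\le P_t\delta_0^*=m^*+\omega^* .
\end{equation}
Here $m=\int\delta_0\,d\mu$ and $m^*=\int\delta_0^*\,d\nu$, so that $m+m^*=\Delta(0)$. By the spectral gap, $\|\omega\|_2+\|\omega^*\|_2\le e^{-\lambda t}\cV(0)$.

\medskip
\emph{Step (b): two consequences.}
Fenchel's inequality gives $\delta_t(x)+\delta_t^*(\nabla u(x))\ge0$. With \eqref{eq:sub}, this yields $-m^*-\omega^*\le\delta_t\le m+\omega$, and a similar bound for $\delta_t^*$. Therefore
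\begin{equation}\label{eq:V}
\cV(t)\le\Delta(0)+2e^{-\lambda t}\cV(0).
\end{equation}

Next, the functions $a:=P_t\delta_0-\delta_t$ and $b:=P_t\delta_0^*-\delta_t^*$ are nonnegative, and $\int a\,d\mu+\int b\,d\nu=\Delta(0)-\Delta(t)$. At a point $y=\nabla u_t(x)$ we have $\delta_t(x)+\delta_t^*(y)=\ip{x,y}-u(x)-u^*(y)\le0$. At such a point,
\[
a(x)+b(y)\ge\Delta(0)+\omega(x)+\omega^*(y).
\]
Integrate this inequality against $\min\{\mu,\rho_t\}$. This measure is dominated by $\mu$, and its image under $\nabla u_t$ is dominated by $\nu$. Its mass is $1-\mathrm{TV}(t)$, where $\mathrm{TV}(t)$ is the total variation distance between $\rho_t$ and $\mu$. We obtain
\begin{equation}\label{eq:D}
\Delta(t)\le\mathrm{TV}(t)\,\Delta(0)+e^{-\lambda t}\cV(0).
\end{equation}
Both \eqref{eq:V} and \eqref{eq:D} hold with any initial time in place of $0$.

\medskip
\emph{Step (c): iteration.}
Let $\tau:=\lambda^{-1}\log32$ and $t_j:=2j\tau$, and put $\Phi_j:=\Delta(t_j)+\cV(t_j)/8$. By \eqref{eq:V},
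\[
\cV(t_{j+1})\le\Delta(t_j)+\cV(t_j)/512.
\]
As $\Delta$ is nonincreasing, we always have $\Phi_{j+1}\le\frac98\Phi_j$.

Call $j$ \emph{good} if $\mathrm{TV}\le\frac14$ at some time in $[t_j+\tau,t_{j+1}]$. For good $j$, \eqref{eq:D} gives $\Delta(t_{j+1})\le\Delta(t_j)/4+\cV(t_j)/32$, and hence $\Phi_{j+1}\le\frac12\Phi_j$. If $j$ is not good, then \eqref{eq:diss} and Pinsker's inequality show that $\Delta$ drops by at least $\tau/4$ on $[t_j,t_{j+1}]$. So at most $4\Delta(0)/\tau$ indices are not good. Since $4\log_2(9/4)<5$, we conclude that
\[
\Phi_j\le2^{-j+5\Delta(0)/\tau}\,\Phi_0 .
\]
Take $j=\lfloor t/(2\tau)\rfloor$ and note that $(\log2)/\tau=\lambda/5$.
\end{proof}

\subsection{The Sinkhorn algorithm}
The solution of \eqref{eq:eot} has density
\[
\exp\big\{(\ip{x,y}-u^\vep(x)-v^\vep(y))/\vep\big\}
\]
with respect to $\mu\otimes\nu$. Let $(X,Y)$ have this law, and put $A_\vep\psi(x):=\E[\psi(Y)\mid X=x]$. The derivative of one full Sinkhorn iteration at its fixed point is $A_\vep A_\vep^*$. Its norm $\vartheta_\vep$ on mean-zero functions in $L^2(\mu)$ is the local contraction factor of the algorithm.

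\begin{prop}\label{prop:alg}
For every regular pair,
\[
\liminf_{\vep\to0}\frac{1-\vartheta_\vep}{\vep}\ge\lambda(\mu,\nu).
\]
\end{prop}

Regularity is used only qualitatively. The lower bound on $\lambda$ in Theorem \ref{thm:gap} does not depend on the strong convexity constants.

\begin{proof}
Let $H_\vep:=\nabla^2u^\vep=\vep^{-1}\Cov(Y\mid X=\cdot)$. Let $\lambda_\vep$ be the gap \eqref{eq:gap} with $H_\vep$ in place of $H$. For bounded $\psi$ we have $\nabla A_\vep\psi=\vep^{-1}\Cov(\psi(Y),Y\mid X=\cdot)$. The Cauchy--Schwarz inequality gives
\[
\vep\ip{H_\vep^{-1}\nabla A_\vep\psi,\nabla A_\vep\psi}\le\Var(\psi(Y)\mid X=\cdot).
\]
If $\psi$ has mean zero, integration yields $\vep\lambda_\vep\|A_\vep\psi\|_2^2\le\|\psi\|_2^2-\|A_\vep\psi\|_2^2$. Hence $\vartheta_\vep\le(1+\vep\lambda_\vep)^{-1}$, and it remains to show that $\liminf\lambda_\vep\ge\lambda$.

For a regular pair, $H_\vep$ is bounded uniformly in $\vep$ \cite{CP23}. Moreover $u^\vep\to u$ in $L^1(\mu)$ up to additive constants \cite{NW22}, so $H_\vep\to H$ as distributions. Consider a sequence $\vep\to0$ along which $\lambda_\vep$ converges to a finite limit. Choose near-minimizers $\phi_\vep$ with mean zero and variance one. They are bounded in $W^{1,2}(\mu)$, which embeds compactly in $L^2(\mu)$ because $\mu$ is strongly log-concave. So a subsequence converges to some $\phi$, weakly in $W^{1,2}(\mu)$ and strongly in $L^2(\mu)$. For each smooth compactly supported vector field $\zeta$,
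\[
\lim\lambda_\vep\ge\lim\int\big(2\ip{\zeta,\nabla\phi_\vep}-\ip{H_\vep\zeta,\zeta}\big)\,d\mu=\int\big(2\ip{\zeta,\nabla\phi}-\ip{H\zeta,\zeta}\big)\,d\mu .
\]
The supremum of the right side over $\zeta$ is $\cE(\phi)$, which is at least $\lambda$.
\end{proof}

\section{Proof of technical results}\label{sec:tech}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
We first consider $\mu^\eta:=w^2\mu$, where $w$ is the multiple of $e^{-\eta|x|^2/4}$ that makes $\mu^\eta$ a probability measure. Given a bounded Lipschitz function $\phi$, put $\psi:=w(\phi-c)$, with $c$ chosen so that $\int\psi\,d\mu=0$. Convexity gives $\ip{x,\nabla f(x)}\ge\min f-f(0)$. Integrating by parts, we get
\begin{align*}
\int|\nabla\phi|^2\,d\mu^\eta&=\int\Big|\nabla\psi+\frac\eta2x\psi\Big|^2d\mu
\ge\int|\nabla\psi|^2\,d\mu+\frac\eta2\int\psi^2\big(\ip{x,\nabla f}-d\big)\,d\mu\\
&\ge\Big(\frac1{C_P(\mu)}-C\eta\Big)\int\psi^2\,d\mu ,
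\end{align*}
where $C$ depends only on $f$ and $d$. Since $\int\psi^2d\mu\ge\Var_{\mu^\eta}(\phi)$, it follows that $\limsup_{\eta\to0}C_P(\mu^\eta)\le C_P(\mu)$.

Now take $\eta=1/m$. Convolve the potential of $\mu^\eta$ with an even mollifier at scale $1/m$, and normalize. This defines $\mu_m$, and $m^{-1}I\preceq\nabla^2f_m\preceq(\beta+m^{-1})I$. The mollification changes the potential by $O(m^{-2})$ in the supremum norm. It therefore changes the Poincar\'e constant by a factor $1+o(1)$, which proves (iii).

To define $\nu_m$, convolve $\nu$ with $N(0,I/m)$, multiply by $e^{-|y|^2/(2m)}$, and normalize. Then $g_m$ is smooth and $m^{-1}I\preceq\nabla^2g_m\preceq(m+m^{-1})I$. Moreover $g_m\to g$ locally uniformly and $\Sigma_{\nu_m}\to\Sigma_\nu$.

It remains to prove that $H_m\to H$. The maps $\nabla u_m$ are monotone and bounded in $L^2(\mu_m)$, so they are locally uniformly bounded. Any limit is the gradient of a convex function that pushes $\mu$ to $\nu$. By uniqueness of the Brenier map, $u_m-u_m(0)\to u-u(0)$ locally uniformly. As $u$ is strictly convex, the small sections of $u_m$ are compactly contained in a fixed ball, locally uniformly and for all large $m$. The convex functions $f_m$ and $g_m$ are locally uniformly Lipschitz. Caffarelli's interior $C^{1,\alpha}$ and $C^{2,\alpha}$ estimates \cite[Chapter 4]{Fig17}, applied in turn to \eqref{eq:ma}, bound $u_m$ in $C^{2,\alpha}_{\mathrm{loc}}$ uniformly in $m$. The claim follows by compactness.
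\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
Let $e$ be a unit vector and let $\bar y$ be the mean of $\nu$. Integration by parts and the Cauchy--Schwarz inequality give
\[
\int\ip{He,e}\,d\mu=\int\ip{\nabla u-\bar y,e}\,\partial_ef\,d\mu\le\ip{\Sigma_\nu e,e}^{1/2}\Big(\int\partial_e^2f\,d\mu\Big)^{1/2}.
\]
This proves (i).

Differentiating \eqref{eq:ma} twice gives
\[
LH=Q+H\,\nabla^2g(\nabla u)\,H-\nabla^2f\succeq Q-\beta I .
\]
Let $\Psi$ be a primitive of $\psi$. The map $A\mapsto\Tr\Psi(A)$ is convex, and $\psi(H)\succeq0$. Hence
\[
L\Tr\Psi(H)\ge\Tr\big(\psi(H)\,LH\big)\ge\Tr\big(\psi(H)Q\big)-\beta\Tr\psi(H).
\]
Let $\chi\ge0$ be smooth, compactly supported and equal to $1$ on the unit ball, and put $\chi_R(x)=\chi(x/R)$. The matrix $H^{-1}$ is bounded and the drift in \eqref{eq:L} grows at most linearly. So $|L\chi_R|\le C\mathbf 1_{\{|x|\ge R\}}$ for $R\ge1$. Since $\Tr\Psi(H)$ is bounded,
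\[
\int\chi_R\,L\Tr\Psi(H)\,d\mu=\int\Tr\Psi(H)\,L\chi_R\,d\mu\to0 .
\]
Fatou's lemma now gives the inequality in (ii). Taking $\psi=1$ shows that $\int\Tr Q\,d\mu<\infty$. As $H$ is bounded, its entries lie in $W^{1,2}(\mu)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dense}]
Since $\nabla u$ is onto, $u$ is coercive, and we may assume that $\min u=0$. The function $\chi_R:=(1-u/R)_+$ is Lipschitz with compact support, and it increases to $1$ as $R\to\infty$. We pass to the coordinate $y$ and integrate by parts:
\[
R\,\cE(\chi_R)=-\int\ip{\nabla_y\chi_R,y}\,d\nu=\int\chi_R\,\big(d-\ip{y,\nabla g(y)}\big)\,d\nu\le d+g(0)-\min g .
\]
So $\cE(\chi_R)\to0$. It follows that $\chi_R\phi\to\phi$ in $\cD$ for every bounded $\phi\in\cD$. Bounded functions are dense in $\cD$ by truncation. Compactly supported ones can be mollified, because $H$ is continuous and positive definite. Each of these operations preserves nonnegativity.
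\end{proof}

\begin{table}[ht]
\caption{Notation chart}
\begin{tabular}{|l|p{9cm}|}
\hline
\textbf{Notation} & \textbf{Meaning}\\ \hline
$u$, $H$, $\sigma_i$ & Brenier potential, its Hessian, and the eigenvalues of $H$\\ \hline
$L$, $P_t$, $\cE$ & Generator, semigroup and Dirichlet form of the stationary Sinkhorn diffusion\\ \hline
$\lambda$, $\ell$ & Relaxation rate \eqref{eq:gap} and Gaussian time scale \eqref{eq:ell}\\ \hline
$\kappa$, $K$ & Smoothness parameter, and $\beta\,C_P(\mu)$\\ \hline
$s_q$, $\Xi$ & The constants in \eqref{eq:consts}\\ \hline
$Q$, $\Ric$ & The tensors in \eqref{eq:Q} and \eqref{eq:ric}\\ \hline
$\fq$, $\cI$ & Matrix Fisher form and matrix Fisher information\\ \hline
$\Delta$, $\cV$ & Duality gap and error of the potentials along the flow\\ \hline
\end{tabular}
\end{table}

\begin{thebibliography}{CCGT24}

\bibitem[BK26]{BK26} K.~Balasubramanian and S.~Kasiviswanathan, \emph{A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures}, arXiv:2610.07728.

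\bibitem[Ber20]{Ber20} R.~J. Berman, \emph{The Sinkhorn algorithm, parabolic optimal transport and geometric Monge--Amp\`ere equations}, Numer. Math. \textbf{145} (2020).

\bibitem[BKL26]{BKL26} P.~Bizeul, B.~Klartag and J.~Lehec, \emph{Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture}, arXiv:2610.05474.

\bibitem[Caf00]{Caf00} L.~A. Caffarelli, \emph{Monotonicity properties of optimal transportation and the FKG and related inequalities}, Comm. Math. Phys. \textbf{214} (2000).

\bibitem[CKP26]{CKP26} B.~Capdeville, Y.-H. Kim and S.~Pal, \emph{Mirror Langevin diffusions: convergence rates and Markov chain approximations}, arXiv:2607.22892.

\bibitem[CM17]{CM17} E.~A. Carlen and J.~Maas, \emph{Gradient flow and entropy inequalities for quantum Markov semigroups with detailed balance}, J. Funct. Anal. \textbf{273} (2017).

\bibitem[CP23]{CP23} S.~Chewi and A.-A. Pooladian, \emph{An entropic generalization of Caffarelli's contraction theorem via covariance inequalities}, C. R. Math. \textbf{361} (2023).

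\bibitem[CCGT24]{CCGT24} A.~Chiarini, G.~Conforti, G.~Greco and L.~Tamanini, \emph{A semiconcavity approach to stability of entropic plans and exponential convergence of Sinkhorn's algorithm}, arXiv:2412.09235.

\bibitem[CDV24]{CDV24} L.~Chizat, A.~Delalande and T.~Va\v{s}kevi\v{c}ius, \emph{Sharper exponential convergence rates for Sinkhorn's algorithm in continuous settings}, arXiv:2407.01202.

\bibitem[CF21]{CF21} M.~Colombo and M.~Fathi, \emph{Bounds on optimal transport maps onto log-concave measures}, J. Differential Equations \textbf{271} (2021).

\bibitem[CEF19]{CEF19} D.~Cordero-Erausquin and A.~Figalli, \emph{Regularity of monotone transport maps between unbounded domains}, Discrete Contin. Dyn. Syst. \textbf{39} (2019).

\bibitem[DKPS23]{DKPS} N.~Deb, Y.-H. Kim, S.~Pal and G.~Schiebinger, \emph{Wasserstein mirror gradient flow as the limit of the Sinkhorn algorithm}, arXiv:2307.16421.

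\bibitem[DM23]{DM23} A.~Delalande and Q.~M\'erigot, \emph{Quantitative stability of optimal transport maps under variations of the target measure}, Duke Math. J. \textbf{172} (2023).

\bibitem[EL94]{EL94} K.~D. Elworthy and X.-M. Li, \emph{Formulae for the derivatives of heat semigroups}, J. Funct. Anal. \textbf{125} (1994).

\bibitem[Fig17]{Fig17} A.~Figalli, \emph{The Monge--Amp\`ere equation and its applications}, European Mathematical Society, 2017.

\bibitem[Gw\'o26]{Gwo26} M.~Gw\'o\'zd\'z, \emph{Dimension-free Lipschitz bounds for Brenier maps to compact log-concave targets}, arXiv:2608.15906.

\bibitem[KK15]{KK15} B.~Klartag and A.~V. Kolesnikov, \emph{Eigenvalue distribution of optimal transportation}, Anal. PDE \textbf{8} (2015).

\bibitem[Kol14]{Kol14} A.~V. Kolesnikov, \emph{Hessian metrics, $CD(K,N)$-spaces, and optimal transportation of log-concave measures}, Discrete Contin. Dyn. Syst. \textbf{34} (2014); arXiv:1201.2342.

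\bibitem[L\'eg21]{Leg21} F.~L\'eger, \emph{A gradient descent perspective on Sinkhorn}, Appl. Math. Optim. \textbf{84} (2021).

\bibitem[LJL20]{LJL20} H.~Li, M.~Junge and N.~LaRacuente, \emph{Graph H\"ormander systems}, arXiv:2006.14578.

\bibitem[Lie73]{Lie73} E.~H. Lieb, \emph{Convex trace functions and the Wigner--Yanase--Dyson conjecture}, Adv. Math. \textbf{11} (1973).

\bibitem[Mil09]{Mil09} E.~Milman, \emph{On the role of convexity in isoperimetry, spectral gap and concentration}, Invent. Math. \textbf{177} (2009).

\bibitem[NW22]{NW22} M.~Nutz and J.~Wiesel, \emph{Entropic optimal transport: convergence of potentials}, Probab. Theory Related Fields \textbf{184} (2022).

\bibitem[Wan14]{Wan14} F.-Y. Wang, \emph{Analysis for diffusion processes on Riemannian manifolds}, World Scientific, 2014.

\end{thebibliography}

\end{document}
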